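\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\charr}{\mathrm{char}\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ord}{\mathrm{ord}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Slope inequality via convexity]{Slope inequality for families of curves over surfaces via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

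\begin{abstract}
We give a short proof of T.~Zhang's slope inequality for families of curves over surfaces, in all characteristics. The double filtration of nef divisors in the original proof is replaced by a count of lattice points in $g$ plane convex sets, where $g$ is the genus of the fiber. The argument also gives a better constant when $g \ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f: X \to Y$ be a relatively minimal fibration of genus $g \ge 2$ from a smooth surface to a smooth curve. The \emph{slope inequality}
$$
K_{X/Y}^2 \ge \frac{4g-4}{g} \deg f_*\omega_{X/Y}
$$
is due to Xiao \cite{Xiao} and Cornalba--Harris \cite{CH} over $\mathbb{C}$, and to Moriwaki \cite{Moriwaki} in positive characteristic. Zhang \cite{Zhang} found its analogue over a two-dimensional base, where the degree is replaced by the second Chern character.

Most of Zhang's proof \cite[\S\S3--6]{Zhang} is spent on an upper bound for the number of sections of a nef divisor on a fibered $3$-fold. The bound comes from a double filtration of nef divisors, built on work of Yuan and Zhang \cite{YZ}. In characteristic zero, Zhang \cite{Zhang2} later extended it to all dimensions by iterating the filtration; see also Sun \cite{Sun} for a recent variant of the resulting slope inequality. We know of no proof of the theorem of \cite{Zhang} that avoids these filtrations, and the purpose of this paper is to give one.

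\subsection{Main result}
Varieties are integral and projective over an algebraically closed field $k$. We use the terminology of \cite{Zhang}.

\begin{defi}
A morphism $f: X \to Y$ of normal varieties with connected fibers is a \emph{fibration of curves of genus $g$} if it is flat and Cohen--Macaulay of pure relative dimension one, with general fiber a smooth curve of genus $g$. For smooth $Y$, it is \emph{relatively minimal} if $K_{X/Y} = K_X - f^*K_Y$ is nef.
\end{defi}

If $Y$ is a smooth surface, then $f_*\omega_{X/Y}$ is reflexive and hence a vector bundle \cite[Corollaries 1.7 and 1.4]{Reflexive}.

\begin{theorem}[Zhang] \label{main}
Let $f: X \to Y$ be a relatively minimal fibration of curves of genus $g \ge 2$, with $X$ a normal $3$-fold and $Y$ a smooth surface. Assume that either
\begin{itemize}
\item[(1)] $\charr k = 0$, or
\item[(2)] $\charr k > 0$ and $f_*\omega_{X/Y}$ is semi-positive.
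\end{itemize}
Then
$$
K_{X/Y}^3 \ge \frac{12g-12}{g+1}\, \ch_2(f_*\omega_{X/Y}).
$$
\end{theorem}

Beyond foundational results such as Riemann--Roch, our proof uses Clifford's theorem, the Brunn--Minkowski inequality in the plane and, in characteristic zero, Fujita's semi-positivity theorem over a curve. It needs no resolution of singularities in positive characteristic and no analysis of base loci, and it treats hyperelliptic and non-hyperelliptic fibers alike. No result of \cite{Zhang, Zhang2, YZ} is used. The argument is asymptotic, so it does not recover the explicit bounds for $h^0$ in those papers.

More care in one elementary estimate gives the following, which agrees with Theorem \ref{main} for $g = 2$ and is stronger for $g \ge 3$.

\begin{theorem} \label{sharper}
Under the assumptions of Theorem \ref{main},
$$
K_{X/Y}^3 \ge \frac{24(g-1)^2}{g(2g-1)}\, \ch_2(f_*\omega_{X/Y}).
$$
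\end{theorem}

\subsection{Idea of the proof}
Suppose that $\charr k = p > 0$. Let $\CE = f_*\omega_{X/Y}$, and let $L$ be a small ample perturbation of $K_{X/Y}$. Following Zhang, we compare both $L^3$ and $\ch_2(\CE)$ with the \emph{$F$-stable dimension}
$$
h^0_F(\CE) = \liminf_{e \to \infty} \frac{h^0(Y, F^{e*}\CE)}{p^{2e}},
$$
where $F$ is the absolute Frobenius morphism of $Y$.

\subsubsection*{Step 1: A convex body}
Expanding sections of multiples of $L$ along one smooth fiber $C$ gives a convex body $\Delta \subset \RR^2 \times \RR$ of volume at most $L^3/6$. Let $P_i \subset \RR^2$ be the set over which $\Delta$ contains a vertical segment of length $2i$. Convexity bounds the total area of $P_0, \ldots, P_{g-1}$ by $\frac{g+1}{12g-12}L^3$.

\subsubsection*{Step 2: Counting lattice points}
Let $q = p^e$. A section of $F^{e*}\CE$ gives a section of $qL$ whose leading coefficient along $C$ is the $q$-th power of a canonical form on $C$. If the forms that occur with a given leading exponent $v \in \NN^2$ span a space of dimension greater than $i$, then Clifford's theorem forces $v \in qP_i$. Hence $h^0_F(\CE)$ is at most the total area of the $P_i$.

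\subsubsection*{Step 3: Riemann--Roch and reduction mod $p$}
If $\CE$ is nearly semi-positive on one ample curve, then $h^0_F(\CE)$ is at least $\ch_2(\CE)$ up to a small error. This hypothesis survives reduction mod $p$, which settles characteristic zero.

\medskip

Step 3 is Zhang's idea \cite[\S\S7--8]{Zhang}, except that we ask for positivity on a single curve instead of on all of $Y$. The body $\Delta$ is the Newton--Okounkov body \cite{Okounkov, LM, KK}. Its volume bound is one half of \cite[Theorem A]{LM}, and our estimate of its vertical segments is in the spirit of the description of slices by restricted volumes in \cite{LM}. We prove both from scratch. Applying Clifford's theorem to the linear systems that a filtration induces on a fiber goes back to Xiao \cite{Xiao}; for related bounds on $h^0$ in terms of volumes, see Chen \cite{Chen}. What is new here is Step 2 and its combination with convexity.

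\subsection{Structure of the paper}
Section 2 fixes notation. Sections 3--5 prove Theorem \ref{main}. Section 6, which is not needed for that proof, contains Theorem \ref{sharper} and an example.

\section{Preliminaries}

\subsection{Conventions}

\subsubsection*{Divisor}
For a $\QQ$-divisor $D$ on a normal variety $X$, the sections of $\CO_X(D)$ are the rational functions $\phi$ with $\mathrm{div}(\phi) + D \ge 0$, together with $0$. Nef and ample divisors are understood to be $\QQ$-Cartier. The degree of a non-constant rational function $z$ on a curve $C$ is $[k(C) : k(z)]$; the extension may be inseparable.

\subsubsection*{Vector bundle}
Semi-positive means nef. Let $\CG$ be a vector bundle on a smooth curve, and let $\delta > 0$ be rational. We call $\CG$ \emph{$\delta$-positive} if the class $c_1(\CO(1)) + \delta \cdot (\text{fiber})$ is ample on the bundle $\PP(\CG)$ of one-dimensional quotients. A semi-positive bundle is $\delta$-positive for every $\delta > 0$.

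\subsubsection*{Convex set}
We write $\NN = \ZZ_{\ge 0}$, and $|Q|$ for the Lebesgue measure of $Q \subset \RR^d$. If $Q$ is compact and convex, then
\begin{equation} \label{lattice}
\#(NQ \cap \ZZ^d) = N^d|Q| + o(N^d) \qquad (N \to \infty).
\end{equation}

\subsection{Three classical results}

\subsubsection*{Clifford's theorem}
Let $C$ be a smooth curve and $V \subset H^0(C, K_C)$ a subspace with $\dim V > i \ge 1$. Then there are $w_0, w_1 \in V$ with $\deg(w_1/w_0) \ge 2i$. Indeed, the moving part of $|V|$ is special, so it has degree at least $2i$ by \cite[Theorem IV.5.4]{Hartshorne}, and it has two disjoint members.

\subsubsection*{Brunn--Minkowski inequality}
Non-empty compact convex sets $Q, Q' \subset \RR^2$ satisfy $|Q + Q'|^{1/2} \ge |Q|^{1/2} + |Q'|^{1/2}$ \cite[Theorem 7.1.1]{Schneider}.

\subsubsection*{Fujita's theorem}
In characteristic zero, if $h: S \to B$ is a surjective morphism with connected fibers from a smooth surface to a smooth curve, then $h_*\omega_{S/B}$ is semi-positive \cite{Fujita}.

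\section{Linear systems on fibered $3$-folds and a convex body}

\subsection{Set up} \label{setup}
Let $f: X \to Y$ be a morphism from a normal $3$-fold onto a smooth surface. In Sections 3 and 4 we fix a closed point $y \in Y$, a Weil divisor $K$ and a $\QQ$-divisor $L$ on $X$, and a vector bundle $\CE$ on $Y$ with a homomorphism $\CE \to f_*\CO_X(K)$. We assume that
\begin{itemize}
\item[(S1)] $f$ is smooth along $C = f^{-1}(y)$, a connected curve of genus $g \ge 2$;
\item[(S2)] $L$ is ample, $L \ge K$, and the supports of $K$ and $L$ do not contain $C$;
\item[(S3)] $K|_C$ is a canonical divisor of $C$, and $\CE \otimes k(y) \to H^0(C, K|_C)$ is an isomorphism.
\end{itemize}

Choose $x \in C$ outside the support of $L$ and put $R = \CO_{X,x}$, so that $H^0(X, mL) \subset R$ for all $m \ge 1$. Ampleness lets us clear denominators:
\begin{itemize}
\item[($*$)] given finitely many $\phi_j \in R$, there are a unit $\sigma \in R$ and an integer $r \ge 1$, with $rL$ Cartier, such that all $\sigma\phi_j$ lie in $H^0(X, rL)$.
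\end{itemize}
To see this, let $\CI \subset \CO_X$ be the ideal sheaf of common denominators of the $\phi_j$, which is trivial at $x$. Choose $r$ with $rL$ Cartier and $\CI(rL)$ globally generated, and take a section $\sigma$ that does not vanish at $x$.

\subsection{Leading terms}
Let $t_1, t_2$ be local parameters of $Y$ at $y$, and complete them to local parameters $t_1, t_2, t_3$ of $X$ at $x$. Expand a non-zero $\phi \in R$ as
$$
\phi = \sum_{v \in \NN^2} \phi_v(t_3)\, t_1^{v_1}t_2^{v_2}.
$$
Let $v(\phi)$ be the lexicographically smallest $v$ with $\phi_v \ne 0$, and let $\ini(\phi)$ be the corresponding coefficient. It is a rational function on $C$, regular at $x$: one obtains it by dividing $\phi$ by $t_1^{v_1}$, restricting to $\{t_1 = 0\}$, dividing by $t_2^{v_2}$ and restricting to $C$.

For a finite-dimensional subspace $U \subset R$, the sets
$$
\ini_v(U) = \{\ini(\phi) : 0 \ne \phi \in U,\ v(\phi) = v\} \cup \{0\} \subset k(C)
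$$
are vector spaces. They are the graded pieces of the filtration of $U$ by $v(\phi)$, so
\begin{equation} \label{graded}
\dim U = \sum_{v \in \NN^2} \dim \ini_v(U).
\end{equation}
For $m \ge 1$, put
$$
W_{m,v} = \ini_v\big(H^0(X, mL)\big), \qquad \Gamma_m = \{(v, \ord_x w) : v \in \NN^2,\ 0 \ne w \in W_{m,v}\} \subset \NN^3.
$$
Leading terms multiply, so $W_{m,v}W_{m',v'} \subset W_{m+m',v+v'}$ and $\Gamma_m + \Gamma_{m'} \subset \Gamma_{m+m'}$. The non-zero elements of a $d$-dimensional subspace of $k(C)$ have exactly $d$ different orders at $x$. Thus $\Gamma_m$ has $\dim W_{m,v}$ points over $v$, and $\#\Gamma_m = h^0(X, mL)$.

Let $\Delta \subset \RR^3$ be the closed convex hull of $\bigcup_{m \ge 1} \frac{1}{m}\Gamma_m$. The next lemma uses a standard rounding argument (cf.\ \cite{Khovanskii}).

\begin{lemma} \label{volume}
The set $\Delta$ is compact, and $|\Delta| \le L^3/6$.
\end{lemma}

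\begin{proof}
Applying ($*$) to monomials in $t_1, t_2, t_3$, we see that every finite subset of $\NN^3$ lies in some $\Gamma_r$ with $rL$ Cartier. In particular $\Delta$ has interior points, so it is bounded as soon as its volume is finite.

Fix $m$ with $mL$ very ample, so that $0 \in \Gamma_m$, and let $Q_m$ be the convex hull of $\Gamma_m$. Choose $r$ as above so that $\Gamma_r$ contains all lattice points of the bounded set $\sum_{\gamma \in \Gamma_m} [0,1]\gamma$. A lattice point of $NQ_m$ has the form $\sum_{\gamma \in \Gamma_m} \lambda_\gamma\gamma$ with $\lambda_\gamma \ge 0$ and $\sum \lambda_\gamma = N$. It is the sum of $\sum \lfloor\lambda_\gamma\rfloor\gamma$, which lies in $\Gamma_{Nm}$ because $0 \in \Gamma_m$, and a point of $\Gamma_r$. Hence
$$
\#(NQ_m \cap \ZZ^3) \le h^0\big(X, (Nm+r)L\big) = \frac{(Nm)^3}{6}L^3 + O(N^2).
$$
By \eqref{lattice}, $|\frac{1}{m}Q_m| \le L^3/6$. For $m = j!$ and $j \to \infty$, these polytopes increase to a convex set with closure $\Delta$.
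\end{proof}

\subsection{Numerical inequalities}
Let $P \subset \RR^2$ be the projection of $\Delta$ to the first two coordinates. For $u \in P$, let $\ell(u)$ be the length of the segment of $\Delta$ over $u$. Since $\Delta$ is convex and compact, $\ell$ is concave and upper semi-continuous. So the sets
$$
P_s = \{u \in P : \ell(u) \ge 2s\} \qquad (s \ge 0)
$$
are convex and compact, and $P_0 = P$.

\begin{lemma} \label{length}
If $w_0, w_1 \in W_{m,v}$ and $w_1/w_0$ is a non-constant function of degree $d$, then $\ell(v/m) \ge d/m$.
\end{lemma}

\begin{proof}
Put $z = w_1/w_0$. Choose a basis $b_1, \ldots, b_d$ of $k(C)$ over $k(z)$ consisting of functions regular at $x$. After lifting them to $R$ and multiplying by the unit given by ($*$), we may assume that all $b_j$ lie in $W_{r,0}$ for some $r$. The functions
$$
b_jw_0^{N-i}w_1^i = w_0^Nb_jz^i \qquad (1 \le j \le d,\ 0 \le i \le N)
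$$
belong to $W_{Nm+r,Nv}$ and are linearly independent over $k$. So $\Gamma_{Nm+r}$ has more than $dN$ points over $Nv$, which gives
$$
\ell\left(\frac{Nv}{Nm+r}\right) \ge \frac{dN}{Nm+r}.
$$
Now let $N \to \infty$ and use upper semi-continuity.
\end{proof}

\begin{prop} \label{areas}
We have
$$
\sum_{i=0}^{g-1} |P_i| \le \frac{g+1}{12g-12}\, L^3.
$$
\end{prop}

\begin{proof}
Put $n = g-1$. If $mL$ is very ample, two general sections of it restrict to elements of $W_{m,0}$ whose ratio has degree $m\deg(L|_C) \ge 2mn$. By Lemma \ref{length}, $\ell(0) \ge 2n$. Hence $P_s \ne \emptyset$ for $0 \le s \le n$.

Concavity of $\ell$ gives $(1-\tau)P_s + \tau P_{s'} \subset P_{(1-\tau)s + \tau s'}$ for $0 \le \tau \le 1$. By Brunn--Minkowski, the non-increasing function $a(s) = |P_s|^{1/2}$ is therefore concave on $[0,n]$. By Fubini's theorem and Lemma \ref{volume},
\begin{equation} \label{fubini}
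\int_0^n a^2 \le \frac{1}{2}\int_P \ell = \frac{|\Delta|}{2} \le \frac{L^3}{12}.
\end{equation}
As $a$ lies above its chords, for $0 \le s < s' \le n$ we have
$$
\frac{1}{s'-s}\int_s^{s'} a^2 \ge \frac{a(s)^2 + a(s)a(s') + a(s')^2}{3} \ge \frac{|P_s| + 2|P_{s'}|}{3}.
$$
Take this inequality once for each of $[0,1], \ldots, [n-1,n]$ and twice for $[0,n]$, and add. Every $|P_i|$ gets coefficient at least one, so
$$
\sum_{i=0}^n |P_i| \le \left(1 + \frac{2}{n}\right)\int_0^n a^2 \le \frac{g+1}{g-1} \cdot \frac{L^3}{12}.
$$
This is the required bound.
\end{proof}

\section{Two bounds for the $F$-stable dimension}

We keep the set up of Section \ref{setup}, assume that $\charr k = p > 0$, and write $q = p^e$.

\subsection{The upper bound}

\begin{prop} \label{upper}
For every $e \ge 1$,
$$
h^0(Y, F^{e*}\CE) \le \sum_{i=0}^{g-1} \#(qP_i \cap \ZZ^2).
$$
In particular, $h^0_F(\CE) \le \sum_{i=0}^{g-1} |P_i|$.
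\end{prop}

\begin{proof}
View local sections $\theta$ of $\CE$ as rational functions on $X$ through $\CE \to f_*\CO_X(K) \subset f_*\CO_X(L)$. The rule $\alpha \otimes \theta \mapsto \alpha\theta^q$ defines an $\CO_Y$-linear map $F^{e*}\CE \to f_*\CO_X(qL)$, and hence a $k$-linear map
$$
\Phi: H^0(Y, F^{e*}\CE) \to H^0(X, qL).
$$

Let $\theta_1, \ldots, \theta_g$ be a frame of $\CE$ near $y$. Write a non-zero global section of $F^{e*}\CE$ as $\sum \alpha_j \otimes \theta_j$ with $\alpha_j \in \CO_{Y,y} \subset k[[t_1,t_2]]$. Let $v$ be the lexicographically smallest exponent that occurs in some $\alpha_j$, and let $c_j \in k$ be the coefficient of $t_1^{v_1}t_2^{v_2}$ in $\alpha_j$. No smaller exponent occurs in $\sum \alpha_j\theta_j^q$, and the coefficient of $t_1^{v_1}t_2^{v_2}$ in it is
$$
\sum_j c_j(\theta_j|_C)^q = \Big(\sum_j c_j^{1/q}\,\theta_j|_C\Big)^q.
$$
By (S3), this is the $q$-th power of a non-zero element of $H^0(C, K|_C)$. So $\Phi$ is injective. Moreover, if $U$ is its image and
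$$
V_v = \{w \in H^0(C, K|_C) : w^q \in \ini_v(U)\},
$$
then $w \mapsto w^q$ is a semi-linear bijection from $V_v$ onto $\ini_v(U) \subset W_{q,v}$. Since $k$ is perfect, it preserves dimension. By \eqref{graded},
$$
h^0(Y, F^{e*}\CE) = \sum_{v \in \NN^2} \dim V_v = \sum_{i=0}^{g-1} \#\{v : \dim V_v > i\}.
$$

It remains to see that $\dim V_v > i$ implies $v/q \in P_i$. For $i = 0$ this holds because $W_{q,v} \ne 0$. For $i \ge 1$, Clifford's theorem gives $w_0, w_1 \in V_v$ with $\deg(w_1/w_0) \ge 2i$. Then $w_0^q, w_1^q \in W_{q,v}$ have a ratio of degree at least $2iq$, and Lemma \ref{length} gives $\ell(v/q) \ge 2i$. The last assertion follows from \eqref{lattice}.
\end{proof}

\subsection{The lower bound}

\begin{prop} \label{lower}
If $\CE|_H$ is $\delta$-positive for a smooth ample curve $H \subset Y$, then
$$
h^0_F(\CE) \ge \ch_2(\CE) - g\delta^2.
$$
\end{prop}

\begin{proof}
Put $\CG = F^{e*}\CE$. A quotient line bundle $M$ of $\CG|_H$ defines a finite morphism of schemes $H \to \PP(\CE|_H)$ lifting $F^e: H \to H$. Pulling back the ample class gives $\deg M + \delta q > 0$. So $\CG|_H$ has no non-zero map to a line bundle of degree at most $-\delta q$. Twisting down by a point lowers $h^0$ by at most the rank $g$. Hence, for every line bundle $M$ on $H$,
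$$
h^0(H, \CG^\vee|_H \otimes M) \le g\max\{0,\ \deg M + \lceil\delta q\rceil\}.
$$

Let $N = K_YH + \lceil\delta q\rceil$. Apply Serre duality and filter sections by their order of vanishing along $H$. Since $H^2 \ge 1$, we get
$$
h^2(\CG) = h^0\big(\CG^\vee(K_Y)\big) \le \sum_{j \ge 0} h^0\big(H, \CG^\vee(K_Y - jH)|_H\big) \le g\sum_{j \ge 0} \max\{0, N-j\} \le gN^2.
$$
As $c_i(\CG) = q^ic_i(\CE)$, Riemann--Roch now gives
$$
h^0(\CG) \ge \chi(\CG) - h^2(\CG) \ge q^2\big(\ch_2(\CE) - g\delta^2\big) + O(q).
$$
Divide by $q^2$ and let $e \to \infty$.
\end{proof}

Propositions \ref{areas}, \ref{upper} and \ref{lower} together prove the following.

\begin{theorem} \label{general}
Assume that $\charr k > 0$, that {\rm(S1)--(S3)} hold, and that $\CE|_H$ is $\delta$-positive for a smooth ample curve $H \subset Y$. Then
\begin{equation} \label{perturbed}
\ch_2(\CE) - g\delta^2 \le \frac{g+1}{12g-12}\, L^3.
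\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{main}} \label{proof}

Let $f$ be as in Theorem \ref{main}, and put $\CE = f_*\omega_{X/Y}$. For a general $y \in Y$, the morphism $f$ is smooth along $C = f^{-1}(y)$, and $\CE \otimes k(y) = H^0(C, \omega_C)$. Choose a representative $K$ of $K_{X/Y}$ and an ample divisor $A \ge 0$ on $X$ whose supports do not contain $C$. Since $K$ is nef, (S1)--(S3) hold with
$$
L = K + \delta A
$$
for every rational $\delta > 0$. It suffices to prove \eqref{perturbed} for each such $\delta$, because the theorem is the limit as $\delta \to 0$.

\subsection{Positive characteristic}
Here $\CE$ is semi-positive by assumption, so its restriction to any smooth ample curve is $\delta$-positive. Theorem \ref{general} applies.

\subsection{Characteristic zero}
We first check that $\CE|_H$ is semi-positive for a general member $H$ of a very ample linear system on $Y$. Let $X' \to X$ be a resolution that is an isomorphism over the smooth locus, and let $f': X' \to Y$ be the induced morphism. Then $\CE' = f'_*\omega_{X'/Y}$ is a subsheaf of $\CE$, equal to $\CE$ on a dense open set. A general $H$ meets this open set, has smooth preimage $S = f'^{-1}(H)$, and contains no associated point of $R^1f'_*\omega_{X'/Y}$. The last condition and adjunction give $\CE'|_H \cong (f'|_S)_*\omega_{S/H}$, which is semi-positive by Fujita's theorem. Thus $\CE|_H$ contains a semi-positive subsheaf of the same rank. Being a bundle on a curve, it is itself semi-positive.

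Now fix $\delta$. Spread out $X$, $Y$, $f$, $y$, $K$, $L$, $H$, $\CE$ and the map $f^*\CE \to \CO_X(K)$ over a finitely generated subring $\Lambda \subset k$. After inverting an element of $\Lambda$, every geometric fiber is again a morphism from a normal $3$-fold onto a smooth surface satisfying (S1)--(S3), with $H$ a smooth ample curve and $\CE|_H$ $\delta$-positive. This follows from \cite[IV, \S\S8--9]{EGA} and the openness of ampleness \cite[III, Th\'eor\`eme 4.7.1]{EGA}. The singularities of $X$ cause no difficulty: by normality, the divisors and the map need only be specified on the smooth locus, whose complement has codimension at least two in each fiber.

By generic flatness we may also assume that the numbers $L^3$ and $\ch_2(\CE)$ are the same on all fibers. Closed points of $\mathrm{Spec}\,\Lambda$ have finite residue fields. Theorem \ref{general}, applied to the geometric fiber over one of them, gives \eqref{perturbed}. This proves Theorem \ref{main}. \qed

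\section{The constant revisited}

\subsection{Proof of Theorem \ref{sharper}}

\begin{lemma} \label{concave}
Let $n \ge 1$ be an integer and let $a \ge 0$ be a concave function on $[0,n]$. Then
$$
\sum_{i=0}^n a(i)^2 \le \frac{(n+1)(2n+1)}{2n^2}\int_0^n a^2.
$$
\end{lemma}

\begin{proof}
Linear interpolation of the values $a_i = a(i)$ does not increase the integral, so we may assume that $a$ is affine on each $[i-1,i]$. Then
$$
D(a) := \sum_{i=0}^n a_i^2 - \int_0^n a^2 = \frac{a_0^2 + a_n^2}{2} + \frac{1}{6}\sum_{i=1}^n (a_i - a_{i-1})^2,
$$
and we must show that $D(a) \le \frac{3n+1}{2n^2}\int_0^n a^2$. Write $a = \lambda + b$, where $\lambda \ge 0$ is affine and $b \ge 0$ is concave with $b(0) = b(n) = 0$. The increments of $b$ sum to zero, so $D(a) = D(\lambda) + D(b)$. First,
$$
D(\lambda) = \frac{a_0^2 + a_n^2}{2} + \frac{(a_0 - a_n)^2}{6n} \le \frac{3n+1}{6n}(a_0^2 + a_0a_n + a_n^2) = \frac{3n+1}{2n^2}\int_0^n \lambda^2.
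$$
Next, let $M = \max b$. The positive increments of $b$ sum to $M$ and the negative ones to $-M$, so $D(b) \le M^2/3$. Concavity gives $\int_0^n b^2 \ge nM^2/3$, whence $D(b) \le \frac{1}{n}\int_0^n b^2$. The lemma follows from $\frac{1}{n} \le \frac{3n+1}{2n^2}$ and $\lambda^2 + b^2 \le a^2$.
\end{proof}

By Lemma \ref{concave} and \eqref{fubini}, Proposition \ref{areas} holds with $\frac{g(2g-1)}{24(g-1)^2}$ in place of $\frac{g+1}{12g-12}$. The same is then true of Theorem \ref{general}, and the argument of Section \ref{proof} proves Theorem \ref{sharper}. \qed

\subsection{An example}
A standard double cover shows that little room is left in Theorem \ref{sharper}. For earlier examples of low slope, see \cite[\S8]{Zhang} and those in \cite{Zhang2}, which are based on a communication of Y.~Hu. We claim no novelty for the construction.

Let $k = \mathbb{C}$, $Y = \PP^2$ and $Z = \PP(\CO_Y \oplus \CO_Y(2))$. Let $\xi$ be the tautological class on $Z$ and $h$ the pullback of a line, so that $\xi^3 = 4$, $\xi^2h = 2$ and $\xi h^2 = 1$. The section of class $\xi - 2h$ and a general member of $|(2g+1)\xi|$ are smooth and disjoint. Let $X \to Z$ be the double cover branched along their union. Then $f: X \to Y$ is a fibration of curves of genus $g$, and $K_{X/Y}$ is the pullback of the ample class $(g-1)\xi + h$. Hence $f_*\omega_{X/Y} = \bigoplus_{i=0}^{g-1} \CO_Y(2i+1)$, and
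$$
K_{X/Y}^3 = 2(g-1)(4g^2 - 2g + 1), \qquad \ch_2(f_*\omega_{X/Y}) = \frac{g(4g^2-1)}{6}.
$$
The ratio of these numbers is $1 + \frac{3}{(2g+1)(2g-2)}$ times the constant in Theorem \ref{sharper}.

\end{document}
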